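\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\newcommand{\D}{\mathscr{D}}
\newcommand{\hD}{\widehat{\mathscr{D}}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}

\title[Cluster categories and orbit categories]{Cluster categories are orbit categories only in the hereditary case}
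\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cluster category of an algebra is the triangulated hull of an orbit category of its derived category. Amiot and Oppermann conjectured, for $\tau_2$-finite algebras, that the hull adds no objects precisely when the algebra is piecewise hereditary.

We prove this without assuming that the cluster category is Hom-finite, for the $d$-cluster category ($d\geq 2$) of any smooth and proper dg algebra.

We also show that a Hom-finite orbit category of such a derived category, formed with an arbitrary autoequivalence, has weak kernels only in the hereditary case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra of global dimension at most $2$, with bounded derived category $\D$ and Serre functor $\Se$. Amiot \cite{Am} defined the cluster category of $\Lambda$ as the triangulated hull of the orbit category $\D/\Se[-2]$. By a theorem of Keller \cite{Ke}, the hull contains no new objects if $\Lambda$ is piecewise hereditary. Amiot and Oppermann \cite{AO} studied the converse when $\Lambda$ is $\tau_2$-finite, that is, when the orbit category is Hom-finite. They identified the objects of the orbit category by a gradability condition, and proposed the following.

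\begin{conjecture}[\cite{AO}]\label{conj}
For a $\tau_2$-finite algebra $\Lambda$, the functor from $\D$ to the cluster category is dense if and only if $\Lambda$ is piecewise hereditary.
\end{conjecture}

They proved it when the quiver of $\Lambda$ has an oriented cycle, and when $\D$ contains a fractionally Calabi-Yau object of dimension different from $1$. Stai \cite{St1,St2} raised the same problem for powers of the shift, and settled that version for stably hereditary and for gentle one-cycle algebras.

Our aim is to remove all the standing assumptions from Conjecture~\ref{conj}. For a smooth and proper dg algebra $A$ and $d\in\Z$, let $\mathscr{C}_d(A)$ be the triangulated hull of $\per A/\Se[-d]$.

\begin{theorem}[see Theorem~\ref{thm.cluster}]\label{intro.cluster}
If $\pi\colon\per A\to\mathscr{C}_d(A)$ is dense, then $\per A$ is triangle equivalent to the bounded derived category of a hereditary abelian category. For $d\neq0,1$ the converse holds.
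\end{theorem}

Here $\mathscr{C}_d(A)$ need not be Hom-finite and need not have a cluster tilting object. No t-structure or silting object in $\per A$ is assumed. The theorem applies to all finite-dimensional algebras of finite global dimension, and to all smooth projective varieties. The converse fails for $d=0$ (take $A=k$) and for $d=1$ (take the Kronecker algebra, see \cite[Section~3]{Ke}).

In the Hom-finite case we can allow any autoequivalence, and no enhancement is needed.

\begin{theorem}[see Theorem~\ref{thm.finite}]\label{intro.finite}
Let $\D$ be a connected, regular and proper triangulated category, and let $F$ be an autoequivalence such that $\D/F$ is Hom-finite. Then $\D/F$ has weak kernels if and only if $\D$ is hereditary.
\end{theorem}

Thus in the non-hereditary case $\D/F$ carries no triangulated structure at all. We do not prove the common generalization of these two results, and leave it as a question.

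\begin{question}
Let $F$ be an arbitrary standard autoequivalence of $\per A$. If $\per A/F$ equals its triangulated hull, must $\per A$ be hereditary?
\end{question}

Our approach is as follows. If $\D$ is not hereditary, we shorten paths in $\D$ to obtain long indecomposable objects. A minimality argument shows that this can be done while keeping prescribed parts of these objects unchanged (Section~\ref{sec.paths}). Gluing along those parts gives periodic zigzags, and hence Theorem~\ref{intro.finite} (Section~\ref{sec.zigzag}). For Theorem~\ref{intro.cluster} we pass to an infinite indecomposable object $\bL$ which is periodic under the shift. Either $\bL$ is fixed by $\tau=\Se[-1]$, or Serre duality allows us to tie the objects $\tau^i\bL$ together. Both cases contradict density (Section~\ref{sec.cluster}).

Several ingredients come from earlier work. The use of paths, and of cones to shorten them, is due to Chen--Ringel \cite{CR} and Happel--Zacharia \cite{HZ}. The treatment of decomposable cones in Lemma~\ref{lem.step} is modelled on the lemma of Happel--Ringel \cite[Lemma~4.1]{HR}. Periodic modules as an obstruction to gradability appear in Dowbor--Skowro\'nski \cite{DS}. Periodic zigzags and periodic limit objects are the main tools of \cite{AO}.

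\section{Background and Notation}

The field $k$ is algebraically closed, all categories and functors are $k$-linear, and $(-)^*=\Hom_k(-,k)$. Autoequivalences are triangle functors, and as usual we treat them as automorphisms. We write $\mathscr{X}*\mathscr{Y}$ for the class of objects $E$ admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\mathscr{X}$ and $Y\in\mathscr{Y}$. The \emph{cocone} of $f$ is $(\Cone f)[-1]$. We freely use the $3\times3$ lemma \cite[1.1.11]{BBD}.

\begin{definition}
An idempotent complete triangulated category $\D$ is \emph{proper} if $\sum_i\dim\Hom(X,Y[i])<\infty$ for all $X,Y$. It is \emph{regular} if there are $G\in\D$ and $e\geq1$ such that every object is a summand of an object of the $e$-fold product $\mathscr{G}*\dots*\mathscr{G}$. Here $\mathscr{G}$ consists of the finite direct sums of shifts of $G$.
\end{definition}

For smooth and proper $A$, the category $\per A$ is regular and proper \cite[Section~3]{Or}. \emph{From now on $\D$ is regular, proper and connected}, where connected means non-zero and not a product. Connectedness is no restriction in Theorem~\ref{intro.cluster}, which can be checked factor by factor. Note that $\D$ is Krull--Schmidt.

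\begin{theorem}[{\cite[Theorem~1.3]{BV}}]\label{thm.BV}
Every contravariant cohomological functor $H$ on $\D$ with $\sum_i\dim H(X[i])<\infty$ for all $X$ is representable.
\end{theorem}

The same holds for $\D^{\rm op}$, so $\D$ has a Serre functor $\Se$.

\subsection{Hereditary categories and paths}

Following \cite{CR}, we call $\D$ \emph{hereditary} if it has a full additive subcategory $\mathscr{H}$ such that every object is a sum of shifts of objects of $\mathscr{H}$, and $\Hom(\mathscr{H},\mathscr{H}[n])=0$ for $n<0$. Then $\mathscr{H}$ is hereditary abelian and $\Hom(\mathscr{H},\mathscr{H}[n])=0$ for $n\geq2$. If $\D$ is algebraic, it is triangle equivalent to $D^b(\mathscr{H})$ \cite[Theorems~2.3 and 3.3]{CR}.

A \emph{path} of length $t$ is a sequence $X_0\to\dots\to X_t$ of non-zero morphisms between indecomposable objects. The next lemma is from \cite[Sections~4 and 5]{CR}; we recall the argument.

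\begin{lemma}\label{lem.CR}
If $\D$ is not hereditary, there is a path from any indecomposable object to any other.
\end{lemma}

\begin{proof}
Write $X\preceq Y$ if there is a path from $X$ to $Y$. If $X\to Y$ is non-zero and non-invertible, any indecomposable summand of its cone gives $X\preceq Y\preceq X[1]\preceq Y[1]$. So ``$X\preceq Y[n]$ for some $n$'' is an equivalence relation, and by connectedness it has a single class. Every indecomposable $X$ is the source or target of such a morphism, for otherwise $\mathscr{H}=\add X$ would make $\D$ hereditary. Hence $X\preceq X[1]$ for all $X$.

Therefore the sets $\{n\mid X\preceq Y[n]\}$ are non-empty and closed upwards, and if one of them is $\Z$ then all are. If none is, fix $X$ and let $\mathscr{H}$ consist of the sums of those $Y$ for which the minimum is $0$. This makes $\D$ hereditary.
\end{proof}

\subsection{Orbit categories and triangulated hulls}\label{subsec.hull}

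The \emph{orbit category} $\D/F$ has the objects of $\D$, and morphism spaces $\bigoplus_n\Hom(X,F^nY)$. A \emph{weak kernel} of a morphism $f$ is a morphism $v$ with $fv=0$ through which every such morphism factors. Triangulated categories have weak kernels.

Suppose that $\D=H^0\mathscr{A}$ for a pretriangulated dg category $\mathscr{A}$, and that $F$ has a dg lift. The \emph{triangulated hull} $\mathscr{C}$ is the perfect derived category of the dg orbit category \cite[Sections~5 and 9]{Ke}. It contains $\D/F$ as a full subcategory, is generated by it as a thick subcategory, and $\pi\colon\D\to\mathscr{C}$ is a triangle functor.

Replacing $\mathscr{A}$ by the $\Z$-cover of the dg orbit category, we may assume that $F$ is a dg automorphism. Let $\hD$ be the derived category of $\mathscr{A}$, whose compact objects form $\D$. Restriction is a triangle functor $\mathscr{C}\to\hD$. It sends $\pi X$ to $\bigoplus_nF^nX$, and a morphism of $\D/F$ to the matrix formed by the $F$-translates of its components.

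\section{Supports}

Put $H^i(X)=\Hom(G[-i],X)$ and
\[ \supp X=\{i\mid H^i(X)\neq0\},\qquad \ell(X)=\sum_i\dim H^i(X). \]
For $I\subseteq\Z$, let $\D_I$ consist of the objects with support in $I$. We write $\D_{>n}$, $\D_{<n}$ and so on in the obvious sense. These classes are closed under extensions and summands. Let $I^{+n}$ be the set of integers at distance at most $n$ from $I$. Let $\E(I)$ be the closure of $0$ and the $G[-i]$, $i\in I$, under extensions. Choose $a$ with $\Hom(G,G[i])=0$ for $|i|\geq a$, and put $b=ea$.

\begin{lemma}\label{lem.cut}
For any $I\subseteq\Z$, every object $X$ is a summand of an object of $\E(I^{+b})*\E(\Z\setminus I)$. Moreover $X$ is a summand of an object of $\E((\supp X)^{+b})$.
\end{lemma}

\begin{proof}
Write the $j$-th factor of $\mathscr{G}*\dots*\mathscr{G}$ as $\mathscr{G}_j'*\mathscr{G}_j''$. Here $\mathscr{G}_j'$ consists of the sums of the $G[-i]$ with $i\in I^{+(e-j)a}$, and $\mathscr{G}_j''$ of the sums of the other shifts. For $j<l$ we have $\Hom(\mathscr{G}_l',\mathscr{G}_j''[1])=0$, so $\mathscr{G}_j''*\mathscr{G}_l'\subseteq\mathscr{G}_l'*\mathscr{G}_j''$. Moving all the $\mathscr{G}_l'$ to the left proves the first claim.

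For the second, take $I=\Z\setminus(\supp X)^{+b}$. Then $\Hom(\E(I^{+b}),X)=0$, so the retraction onto $X$ factors through an object of $\E(\Z\setminus I)$.
\end{proof}

In particular non-zero objects have non-empty support. Objects whose supports are at distance more than $b+1$ have no morphisms in degrees $-1,0,1$. If $I$ and $I'$ are at distance more than $a$, every object of $\E(I\cup I')$ is the sum of an object of $\E(I)$ and one of $\E(I')$. So the gaps in the supports of indecomposable objects are uniformly bounded.

We now replace $G$ by $\bigoplus_{|i|\leq n}G[i]$ for a large $n$, and adjust $a$ and $b$. This gives the following properties.
\begin{itemize}
\item[(S1)] The support of an indecomposable object is an interval.
\item[(S2)] If $\supp X\cap\supp Y=\emptyset$, then $\Hom(X,Y[i])=0$ for $|i|\leq1$.
\end{itemize}
For an autoequivalence $g$, Lemma~\ref{lem.cut} and (S2) give
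\begin{equation}\label{eq.move}
\begin{aligned}
\supp gX&\subseteq(\supp X)^{+b}+\supp gG,\\
\supp g^{-1}X&\subseteq\supp X-\supp gG.
\end{aligned}
\end{equation}

\begin{definition}
An autoequivalence $g$ \emph{advances by $v$} if $g\D_{\geq0}\subseteq\D_{\geq v}$ and $g^{-1}\D_{\leq0}\subseteq\D_{\leq-v}$.
\end{definition}

The shift $[-1]$ advances by $1$, and advances add under composition.

\begin{lemma}\label{lem.advance}
Let $\D/F$ be Hom-finite. Possibly after replacing $F$ by $F^{-1}$, for every $v$ the functor $F^n$ advances by $v$ for all $n\gg0$.
\end{lemma}

\begin{proof}
For indecomposable $X$, the interval $\supp F^nX$ avoids any given finite set for $n\gg0$. By \eqref{eq.move} it cannot jump over a long interval in one step, so it tends to $+\infty$ or to $-\infty$. By (S2) and connectedness, the sign does not depend on $X$. If it is negative, then $\supp F^{-n}G$ tends to $+\infty$ by \eqref{eq.move}. So we may assume that $\supp F^nG$ tends to $+\infty$, and \eqref{eq.move} gives the claim.
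\end{proof}

A morphism $f$ is an \emph{$r$-isomorphism} if $H^i(f)$ is bijective for $|i|\leq r$. We write $X\approx_rX'$ if $X$ and $X'$ are connected by a zigzag of $r$-isomorphisms.

\begin{lemma}\label{lem.roof}
Let $X\in\D$ and $R\geq r+a+b+2$. There is an object $K$ which admits an $r$-isomorphism $K\to J$ for every $J\approx_RX$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.cut} with $I=[-r-a-1,r+a+1]$. We obtain a triangle $N\to\widetilde X\to M\to N[1]$, with $X$ a summand of $\widetilde X$. Let $K$ be the cocone of $X\to M$. Then $K\to X$ is an $r$-isomorphism, and it factors through $N$. Since $N\in\E([-R+1,R-1])$, the functor $\Hom(N,-)$ inverts $R$-isomorphisms. So $N\to X$ can be transported along the zigzag to $J$, and the composite $K\to N\to J$ is again an $r$-isomorphism.
\end{proof}

\section{Shortening paths}\label{sec.paths}

Throughout this section $\D$ is not hereditary.

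\begin{lemma}\label{lem.connect}
There is a constant $c$ with the following property. Let $U,V$ be indecomposable, $i\in\supp U$ and $j\in\supp V$. Then there is a path from $U$ to $V$ of length at most $c(|i-j|+1)$ whose inner vertices have $\ell\leq c$ and are supported within distance $c$ of the interval between $i$ and $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.CR} we can fix a path from each indecomposable summand of $G\oplus G[1]\oplus\Se G$ to each other one. There are non-zero morphisms $U\to\Se G[-i]$ and $G[-j]\to V$. Now concatenate shifts of the fixed paths.
\end{proof}

\subsection{Reduction of a path}

\begin{lemma}\label{lem.step}
For a path $P\to X\to Y\to Q$, one of the following holds.
\begin{enumerate}
\item[(a)] There is a path $P\to Z\to Q[-\epsilon]$, where either $\epsilon=0$ and $Z$ is a summand of an object of $X*Y$, or $\epsilon=1$ and $Z$ is a summand of an object of $Y[-1]*X$.
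\item[(b)] An object of $X*Y$ has a summand $W_1\oplus W_2$ such that there are paths $P\to W_1\to Y$ and $X\to W_2\to Q$, and $\ell(W_1)+\ell(W_2)<\ell(X)+\ell(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Hom(P,Y[-\epsilon])\neq0$ for some $\epsilon\in\{0,1\}$, take $Z=Y[-\epsilon]$. Otherwise let $C$ be the cone of $X\to Y$. Then $\Hom(P,C[-1])\neq0$, so $C=C'\oplus C''$ with $C'$ indecomposable and $\Hom(P,C'[-1])\neq0$. If $\Hom(C',Q)\neq0$, take $Z=C'[-1]$.

Assume $\Hom(C',Q)=0$. Let $W$ and $W'$ be the cocones of $Y\to C'$ and $Y\to C''$. The octahedral axiom for $Y\to Y\oplus Y\to C'\oplus C''$, where the first map is the diagonal, gives a triangle
\[ X\to W\oplus W'\to Y\to X[1]. \]
We have $W'\neq0$, since $X\to Y$ is non-zero. The triangle defining $W$ shows that $\Hom(P,W)\neq0$ and $\Hom(W,Q)\neq0$. If a single indecomposable summand of $W$ has both properties, we are in case (a).

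Otherwise $W$ has a summand $W_1\oplus W_2$, with $W_1,W_2$ indecomposable, $\Hom(P,W_1)\neq0$ and $\Hom(W_2,Q)\neq0$. The middle term of the triangle then has at least three indecomposable summands, so the triangle does not split. As $X$ and $Y$ are indecomposable, all components $X\to W_i$ and $W_i\to Y$ are non-zero. Finally $\ell(W)+\ell(W')\leq\ell(X)+\ell(Y)$, and (b) holds.
\end{proof}

\begin{construction}\label{con.reduce}
Given a path $X_0\to\dots\to X_t$ with $t\geq3$, apply Lemma~\ref{lem.step} to its first three arrows. In case (a), pass to
\[ X_0\to Z\to X_3[-\epsilon]\to\dots\to X_t[-\epsilon]. \]
In case (b), replace $X_1$ by $W_1$ or $X_2$ by $W_2$, choosing a replacement which lowers $\ell$. After finitely many such \emph{steps} we reach a path $X_0\to Z\to X_t[-j]$ with $0\leq j\leq t$ and $\ell(Z)\leq\sum_{0<i<t}\ell(X_i)$.
\end{construction}

\begin{proposition}\label{prop.thin}
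There are integers $r,\mu\geq1$ such that:
\begin{enumerate}
\item every indecomposable $Z$ with $[-r,r]\subseteq\supp Z$ has $\dim H^0(Z)\geq\mu$;
\item for every $\rho$ there is an indecomposable $Z$ with $[-\rho,\rho]\subseteq\supp Z$ and $\dim H^0(Z)=\mu$.
\end{enumerate}
Moreover, any two indecomposable objects are joined by a path of length at most $2c$.
\end{proposition}

\begin{proof}
Fix an indecomposable $U$, and reduce the path from $U$ to $U[-n]$ given by Lemma~\ref{lem.connect}. We obtain an indecomposable $Z$ with $\ell(Z)\leq c^2(n+1)$. By (S1) and (S2), its support is an interval with at least $n-O(1)$ elements. For fixed $\rho$ and large $n$, at least $n/2$ integers $i$ satisfy $[i-\rho,i+\rho]\subseteq\supp Z$. One of them has $\dim H^i(Z)\leq3c^2$.

So the minimum of $\dim H^0(Z)$, taken over the indecomposables with $[-\rho,\rho]\subseteq\supp Z$, is a bounded non-decreasing function of $\rho$. Let $\mu$ be its eventual value, attained for $\rho\geq r$.

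For the last claim, choose an indecomposable whose support meets both given supports, and apply Lemma~\ref{lem.connect} twice with $i=j$.
\end{proof}

\subsection{Crossings and links}

Put $R=r+a+b+3$.

\begin{definition}
A path $X_0\to\dots\to X_t$ is a \emph{crossing} with \emph{bridge} $X_p$, where $0<p<t$, if
\begin{itemize}
\item $X_i\in\D_{<-R}$ for $i<p$, and $X_i\in\D_{>R}$ for $i>p$;
\item $X_0\in\D_{<-R-c}$ and $X_t\in\D_{>R+c}$.
\end{itemize}
\end{definition}

The support of a bridge contains $[-R,R]$, so bridges have $\dim H^0\geq\mu$. Equality occurs: an object as in Proposition~\ref{prop.thin}(2), with $\rho$ large, is the bridge between summands of $G[\rho]$ and $\Se G[-\rho]$. Among the bridges with $\dim H^0=\mu$ we fix one, $B$, for which $\sum_{|i|\leq R}\dim H^i(B)$ is minimal. A crossing is \emph{tight} if its bridge $X_p$ satisfies $X_p\approx_RB$.

\begin{lemma}\label{lem.tight}
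A step of Construction~\ref{con.reduce} turns a tight crossing into a tight crossing, provided we apply $[1]$ to the new path when $\epsilon=1$ and $p\geq2$. In case (b) this holds for both possible replacements.
\end{lemma}

\begin{proof}
For $p\geq3$ the bridge is unchanged, and the claim holds because $\D_{<-R}$ is closed under extensions, summands and $[1]$.

Let $p\in\{1,2\}$. After the indicated shift, the new vertices are summands of an object $E$. It is an extension, in one order or the other, of $X_p$ and an object without support in $[-R,R]$. So there is a morphism $X_p\to E$ which is surjective on $H^i$ for $|i|\leq R$, or a morphism $E\to X_p$ which is injective on these spaces.

Let $B'$ be the new vertex in case (a), and $W_p$ in case (b). It is the bridge of a crossing, and $\dim H^i(B')\leq\dim H^i(B)$ for $|i|\leq R$. By the choice of $B$ these are all equalities. Hence the induced morphism between $X_p$ and $B'$ is an $R$-isomorphism, and the complement of $B'$ in $E$ has no support in $[-R,R]$.

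It remains to check the other replacement in case (b). If $p=1$, then $W_2$ maps to $X_3\in\D_{>R}$, so $W_2\in\D_{>R}$ by (S1) and (S2). If $p=2$, then $X_0\to W_1$ shows in the same way that $W_1\in\D_{<-R}$.
\end{proof}

By Lemma~\ref{lem.roof} we can fix an object $K$ with an $(r+1)$-isomorphism to every $J\approx_RB$. Choose $L\geq R$ with $\supp K\subseteq[-L,L]$.

\begin{definition}
Let $g$ be an autoequivalence which advances by $2L+3$. A \emph{link of type $g$} is an indecomposable object $J$ with $J\approx_RB$ and $g^{-1}J\approx_RB$.
\end{definition}

\begin{proposition}\label{prop.link}
Let $\gamma$ advance by $1$. There is a constant $M$ such that for all $n\gg0$ there is a link of type $\gamma^n[-j]$, for some $j$ with $0\leq j\leq2cn+M$.
\end{proposition}

\begin{proof}
Let $V$ be indecomposable, and let $\Pi$ be a path from $V$ to $\gamma V$ of length at most $2c$. Choose $s>0$ such that $\Pi[-s]$ lies in $\D_{>R+c}$ and $\Pi[s]$ lies in $\D_{<-R-c}$. By Lemma~\ref{lem.connect}, a crossing with bridge $B$ can be prolonged to a crossing $\Xi$ from $V[s]$ to $V[-s]$. Put $g=\gamma^n[-2s]$ and concatenate
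\[ \Xi,\quad\Pi[-s],\quad\gamma\Pi[-s],\quad\dots,\quad\gamma^{n-1}\Pi[-s],\quad g\Xi. \]
For $n\gg0$ this path is a tight crossing whose bridge is the first copy of $B$. Its image under $g^{-1}$ is a tight crossing whose bridge is the second copy.

Reduce the path, and apply Lemma~\ref{lem.tight} to both crossings. We obtain an indecomposable $Z$ with $Z[j_1]\approx_RB$ and $g^{-1}Z[j_2]\approx_RB$. Here $j_1$ (respectively $j_2$) counts the steps with $\epsilon=1$ during which the first (respectively second) bridge is in a position $p\geq2$. The first bridge never comes after the second, so $j_2-j_1\geq0$. Also $j_2-j_1$ is at most the length of the path, which is at most $2cn+O(1)$. Now $Z[j_1]$ is a link of type $g[j_1-j_2]$.
\end{proof}

\section{Hom-finite orbit categories}\label{sec.zigzag}

\begin{theorem}\label{thm.finite}
Let $F$ be an autoequivalence of $\D$ such that $\D/F$ is Hom-finite. The following are equivalent:
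\begin{enumerate}
\item $\D$ is hereditary;
\item $\D/F$ has weak kernels.
\end{enumerate}
If $F$ has a dg lift, they are also equivalent to each of:
\begin{enumerate}
\item[(3)] the functor $\pi\colon\D\to\mathscr{C}$ to the triangulated hull is dense;
\item[(4)] $\D/F$ admits a triangulated structure.
\end{enumerate}
\end{theorem}

The main implication is (2)$\Rightarrow$(1). We prepare it by gluing links.

\subsection{Zigzags of links}

In this subsection $\D$ is not hereditary.

\begin{construction}\label{con.zigzag}
Let $J$ be a link of type $g$. There is a morphism $K\oplus gK\to J$ which, like its image under $g^{-1}$, is an $(r+1)$-isomorphism. By (S1) its cone decomposes as $D'\oplus Y[1]\oplus D''$, with
\[ D'\in\D_{<-r},\qquad D''\in g\D_{>r},\qquad Y,\,Y[1]\in\D_{>r}\cap g\D_{<-r}. \]
We obtain a morphism $Y\to K\oplus gK$ and, by the octahedral axiom, a triangle
\begin{equation}\label{eq.link}
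\Cone(Y\to K\oplus gK)\to J\to D'\oplus D''\to .
\end{equation}

Now take a sequence of links of types $g_i$, $i\in\Z$. Put $\gamma_0=1$ and $\gamma_{i+1}=\gamma_ig_i$, and let $K_i=\gamma_iK$. Applying $\gamma_i$ to the morphism attached to the $i$-th link gives $Y_i\to K_i\oplus K_{i+1}$. For $p\leq q$ we set
\[ T_{p,q}=\Cone\Big(\bigoplus_{p\leq i<q}Y_i\to\bigoplus_{p\leq i\leq q}K_i\Big). \]
\end{construction}

Put $\mathscr{L}_i=\gamma_i\D_{<-r}$ and $\mathscr{R}_i=\gamma_i\D_{>r}$. Then $K_j$ lies in $\mathscr{L}_i$ for $j<i$ and in $\mathscr{R}_i$ for $j>i$. The objects $Y_j$ and $Y_j[1]$ lie in $\mathscr{L}_i$ for $j<i$ and in $\mathscr{R}_i$ for $j\geq i$. Enlarging the interval $[p,q]$ gives a morphism of cones. By the $3\times3$ lemma, its cone is an extension of the new terms $K_i$ and $Y_i[1]$.

We say that an indecomposable object \emph{spans} $[p,q]$ if it lies neither in $\gamma_q\D_{<r}$ nor in $\gamma_p\D_{>-r}$. Its image under $\gamma_i^{-1}$ then has support containing $[-r,r]$, for all $p\leq i\leq q$.

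\begin{lemma}\label{lem.persist}
Let $Z\to Z'\to D\to Z[1]$ be a triangle with $D\in\mathscr{R}_q$ or $D\in\mathscr{L}_p$. Then $Z$ has a summand spanning $[p,q]$ if and only if $Z'$ has.
\end{lemma}

\begin{proof}
An object has no such summand precisely if it is of the form $U\oplus V$ with $U\in\gamma_q\D_{<r}$ and $V\in\gamma_p\D_{>-r}$. Let $D\in\mathscr{R}_q$. By (S2) there are no morphisms of degrees $-1,0,1$ between $U$ and $D$. So if one of $Z,Z'$ equals $U\oplus V$, then $U$ splits off the triangle. The other object is then the sum of $U$ and an extension of $V$ and $D$ or $D[-1]$. This extension lies in $\gamma_p\D_{>-r}$. The case $D\in\mathscr{L}_p$ is symmetric.
\end{proof}

\begin{proposition}\label{prop.span}
For $p<q$, the object $T_{p,q}$ has a summand spanning $[p,q]$.
\end{proposition}

\begin{proof}
A link spans $[0,1]$. So for $q=p+1$ the claim follows from \eqref{eq.link}, applying Lemma~\ref{lem.persist} once for $D'$ and once for $D''$.

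Assume the claim for $T_{p,q}$. The morphisms $T_{p,q}\to T_{p,q+1}$ and $T_{q,q+1}\to T_{p,q+1}$ have cones in $\mathscr{R}_q$ and $\mathscr{L}_q$, respectively. Hence a decomposition of $T_{p,q+1}$ into indecomposables has a term spanning $[p,q]$ and a term spanning $[q,q+1]$. By Proposition~\ref{prop.thin}(1), each contributes at least $\mu$ to the dimension of
\[ H^0(\gamma_q^{-1}T_{p,q+1})\cong H^0(K)\cong H^0(B). \]
This dimension is $\mu$. So the two terms coincide, and this term spans $[p,q+1]$.
\end{proof}

In the next lemma, $T'$ and $V_2$ may be taken in $\hD$ if $\D$ has an enhancement.

\begin{lemma}\label{lem.short}
Let $V\in\D$ and $n\gg0$. Let $\iota\colon T_{-n,n}\to T'$ be a morphism whose cone has no support in $[-n,n]$. Then $\iota$ does not factor through any object $V_1\oplus V_2$ with $V_1\in\add V$ and $H^0(V_2)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop.span}, $T_{-n,n}$ has an indecomposable summand $Z$ with $[-n,n]\subseteq\supp Z$. For $n\gg0$ the maps $H^0(\iota)$ and $\Hom(V,\iota)$ are bijective, by Lemma~\ref{lem.cut}.

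Given a factorization, we can therefore lift $V_1\to T'$ to $T_{-n,n}$. The composite $T_{-n,n}\to V_1\to T_{-n,n}$ is the identity on $H^0$. Its component $Z\to Z$ is then not nilpotent, and hence invertible. So $Z$ is a summand of $V$, which is impossible for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.finite}}

We may assume that $F$ is as in Lemma~\ref{lem.advance}.

\begin{proof}[Proof of \textup{(2)$\Rightarrow$(1)}]
Assume that $\D$ is not hereditary. Proposition~\ref{prop.link} for $\gamma=[-1]$ gives a link of type $[-m]$ with $m>0$. For large $N_0$, the functor $\gamma=F^{N_0}[2c+1]$ advances by $1$. Applying the proposition to it, with $n\geq M$, gives a link of type $F^N[s]$ with $N>0$ and $s\geq0$.

Form the zigzag by repeating a block which consists of $m$ links of type $F^N[s]$ and $s$ links of type $[-m]$. The product of the types over a block is $F^{mN}$. So we can take the morphism $\partial\colon\bigoplus Y_i\to\bigoplus K_i$ to be invariant under $F^{mN}$. Let $Y'$ and $K'$ be the sums of the $Y_i$ and of the $K_i$ over one block. Then $\partial$ defines a morphism $f\colon Y'\to K'$ of $\D/F$, with components in degrees $0$ and $mN$.

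Suppose that $V\to Y'$ is a weak kernel of $f$. Composition with $f$ preserves degrees modulo $mN$. So every morphism $U\to\bigoplus Y_i$ killed by $\partial$ factors as $U\to V'\to\bigoplus Y_i$, where $V'$ is a finite sum of objects $F^jV$ and the second morphism is killed by $\partial$.

Apply this to $U=T_{-n,n}[-1]$. For $n'\gg n$ the second morphism lifts to $T_{-n',n'}[-1]$. The resulting composite $T_{-n,n}\to V'[1]\to T_{-n',n'}$ differs from the comparison morphism $\iota$ by a morphism factoring through $\bigoplus K_i$. Thus $\iota$ factors through a finite sum of $F$-translates of $V[1]\oplus K'$. Only finitely many of these translates have $H^0\neq0$. For large $n$ this contradicts Lemma~\ref{lem.short}.
\end{proof}

\begin{proof}[Proof of \textup{(1)$\Rightarrow$(2)}]
If $\D$ is hereditary, the supports of indecomposable objects have bounded length. Let $f\colon Y\to Y'$ be a morphism of $\D/F$. By (S2) and Lemma~\ref{lem.advance} there is $w$ such that, for every indecomposable $U$, the set $\{n\mid\Hom(U,F^nY)\neq0\}$ has diameter at most $w$. So, after replacing $U$ by an $F$-translate, every morphism $U\to Y$ of $\D/F$ has its components in degrees $0,\dots,w$. Hence the cocone of the morphism $\bigoplus_{n=0}^wF^nY\to\bigoplus_jF^jY'$ induced by $f$ is a weak kernel of $f$.
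\end{proof}

\begin{proof}[Proof of the remaining implications]
The implications (3)$\Rightarrow$(4)$\Rightarrow$(2) are clear, and (1)$\Rightarrow$(3) is essentially Keller's theorem \cite{Ke}. We give a direct proof of (2)$\Rightarrow$(3).

A finite-dimensional $\Z$-graded algebra has a graded radical, and it is local if its degree zero part is \cite{GG}. So $\mathscr{O}=\D/F$ is Krull--Schmidt, and it suffices to show that it is closed under cones in $\mathscr{C}$.

Let $Z$ be the cone of a morphism $f\colon Y\to Y'$ of $\mathscr{O}$. A weak kernel $V\to Y[1]$ of $f[1]$ lifts to $Z$, and $V\oplus Y'\to Z$ is a right $\mathscr{O}$-approximation. Let $p\colon E\to Z$ be a minimal right approximation. For $U\in\mathscr{O}$ let $N(U)$ be the kernel of $\Hom_{\mathscr{O}}(U,E)\to\Hom_{\mathscr{C}}(U,Z)$. By minimality, $N(E)$ lies in the radical of $\End_{\mathscr{O}}(E)$.

Let $u\in N(U)$ have homogeneous components $u_n$. Write $u=\sigma\circ\pi\widetilde u$, where $\widetilde u\colon U\to\bigoplus F^nE$ is a morphism of $\D$ and $\sigma$ is the summation map. Then $p\sigma$ factors through $\pi\Cone\widetilde u$, and hence through $p$. This gives $\theta$ with $p\theta=p\sigma$ and $\theta\circ\pi\widetilde u=0$. Therefore
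\[ u=(\sigma-\theta)\circ\pi\widetilde u\in\sum_nN(E)\,u_n. \]
For $U=E$ the $u_n$ are radical, so $N(E)=0$ by Nakayama's lemma. It follows that $N=0$. Thus $\Hom(\mathscr{O},\Cone p)=0$, and $p$ is invertible because $\mathscr{O}$ generates $\mathscr{C}$.
\end{proof}

\section{Cluster categories}\label{sec.cluster}

In this section $\D=\per A$ for a smooth and proper dg algebra $A$. We put $\tau=\Se[-1]$ and $F=\Se[-d]=\tau[1-d]$. These functors are given by bimodules, so they are autoequivalences of $\hD$. For $P\in\D$ and $Z\in\hD$ we have $\Hom(P,Z)^*\cong\Hom(Z,\Se P)$.

\begin{theorem}\label{thm.cluster}
If $\pi\colon\D\to\mathscr{C}_d(A)$ is dense, then $\D$ is hereditary. For $d\neq0,1$ the converse holds.
\end{theorem}

Cones in $\hD$ are formed with chain maps between cofibrant dg modules. Thus parts of a zigzag give submodules and quotient modules of its cone.

\subsection{A criterion for non-density}

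We call $Z\in\hD$ \emph{locally finite} if $\Hom(P,Z)$ is finite-dimensional for all $P\in\D$. Such objects are endofinite, so we have the following results of Krause.

\begin{theorem}[{\cite[Section~1]{Kr1}, \cite[Section~1]{Kr2}}]\label{thm.Krause}
A locally finite object $Z'$ is a direct sum of objects with local endomorphism rings, uniquely up to isomorphism. It is pure-injective: for any $Z\in\hD$, the morphisms $Z\to Z'$ correspond bijectively to the natural transformations $\Hom(-,Z)|_{\D}\to\Hom(-,Z')|_{\D}$.
\end{theorem}

\begin{lemma}\label{lem.ML}
Let $x\colon P\to Z$ with $P\in\D$, and let $Z'$ be locally finite. Then $x$ has a factorization $P\xrightarrow{q}Q\to Z$ with $Q\in\D$ such that every composite $zq$ with $z\colon Q\to Z'$ is of the form $ux$ with $u\colon Z\to Z'$.
\end{lemma}

\begin{proof}
The factorizations of $x$ through $\D$ form a filtered category, and $\Hom(Z,Z')=\varprojlim\Hom(Q,Z')$ by Theorem~\ref{thm.Krause}. All terms are finite-dimensional. So the image of the limit in $\Hom(P,Z')$ equals the image of one of the terms.
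\end{proof}

\begin{lemma}\label{lem.criterion}
Let $E=F^m$ with $m>0$, and let $Z\in\hD$ be identified with $EZ$ by an isomorphism. Let $x\colon P\to Z$ with $P\in\D$, and let $\xi$ be a linear form on $\Hom(P,Z)$ with $\xi(x)\neq0$. Denote their translates under $E$ by $x'$ and $\xi'$.

Suppose there are morphisms $U\to Z\to U^+$, with $U^+$ locally finite, such that $x,x'$ lift to morphisms $\widetilde x,\widetilde x'$ to $U$, and $\xi,\xi'$ are induced by linear forms $\widetilde\xi,\widetilde\xi'$ on $\Hom(P,U^+)$ and $\Hom(EP,U^+)$. If
\[ \widetilde\xi(u\widetilde x)=\widetilde\xi'(u\widetilde x')\qquad\text{for all }u\colon U\to U^+, \]
then $\pi$ is not dense.
\end{lemma}

\begin{proof}
Lemma~\ref{lem.ML} factors $(\widetilde x,\widetilde x')$ through a morphism $(q,q')\colon P\oplus EP\to Q$ of $\D$ such that $\xi(zq)=\xi'(zq')$ for every $z\colon Q\to Z$.

Call a family $z_i\colon E^iQ\to Z$, $i\in\Z$, a \emph{chain} if $z_i\circ E^iq'=z_{i+1}\circ E^{i+1}q$ for all $i$. Along a chain the number $\xi(E^{-i}(z_i)\circ q)$ is constant. The translates of the composite $Q\to U\to Z$ form a chain for which it equals $\xi(x)\neq0$.

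View $q-q'$ as a morphism $P\to Q$ of $\D/F$, and suppose that its cone is $\pi C$ with $C\in\D$. Restriction (see Subsection~\ref{subsec.hull}) gives a triangle
\[ \bigoplus_nF^nP\to\bigoplus_nF^nQ\to\bigoplus_nF^nC\to \]
whose second morphism is a band matrix. Our chain, extended by zero, is a morphism $\bigoplus F^nQ\to Z$ killed by the first morphism. So it factors through $\bigoplus F^nC$. Replace this factorization by zero on all $F^nC$ with $|n|$ large. We obtain a chain with the same $z_0$, but with $z_i=0$ for $i\gg0$. This is a contradiction.
\end{proof}

\subsection{A limit of zigzags}

Assume that $\D$ is not hereditary. Apply Construction~\ref{con.zigzag} to a constant sequence of links of type $[-m]$, and put
\[ \bT=\Cone\Big(\bigoplus_{i\in\Z}Y_i\to\bigoplus_{i\in\Z}K_i\Big). \]
This object is locally finite, and $\bT[m]\cong\bT$. It has the $T_{p,q}$ as submodules. The quotient $\bT/T_{p,q}$ is the direct sum $D_-\oplus D_+$ of the parts to the left and to the right.

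\begin{lemma}\label{lem.line}
The object $\bT$ has an indecomposable summand $\bL$ with $H^0(\bL)\neq0$ and $\bL[jm]\cong\bL$ for some $j>0$.
\end{lemma}

\begin{proof}
Let $Z$ be an indecomposable summand whose shifts $Z[jm]$ are pairwise non-isomorphic. Then they all occur in the decomposition of $\bT$, so $\ell(Z)\leq\sum_{0\leq i<m}\dim H^i(\bT)<\infty$. Hence $Z\in\D$ by Theorem~\ref{thm.BV}. If the lemma were false, we would thus have $\bT=V\oplus V_2$ with $V\in\D$ and $H^0(V_2)=0$. This contradicts Lemma~\ref{lem.short} for the inclusion $T_{-n,n}\to\bT$.
\end{proof}

We replace $m$ by $jm$. Since $\End\bL$ is local, $\bL$ can be cancelled from direct sums. So there is an isomorphism $\bT[m]\cong\bT$ preserving $\bL$ and a fixed complement.

Let $\chi\colon\End\bL\to k$ be the residue map. For any $p\in m\Z$, the number $\chi(u)$ is the only eigenvalue of $u$ on $H^p(\bL)$. Let $\chi'$ be the residue map of $\End\tau\bL$. A linear form on a morphism space is \emph{supported at} $P\in\D$ if it vanishes on all $u$ with $\Hom(P,u)=0$.

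\begin{proposition}\label{prop.flux}
There is a non-zero linear form $\varphi$ on $\Hom(\bL,\tau\bL)$ which is supported at $K[-p]$ for every $p\in m\Z$, and which satisfies $\varphi(u'fu)=\chi'(u')\varphi(f)\chi(u)$ for all $u\in\End\bL$ and $u'\in\End\tau\bL$.
\end{proposition}

\begin{proof}
The forms supported at all these $K[-p]$ make up a finite-dimensional bimodule over the two local endomorphism rings. A non-zero element of its socle is as required. So it suffices to show that this bimodule is non-zero.

For $Q\in\D$ we have $\Hom(\bL,Q[1])\cong\Hom(\tau\bL,\Se Q)\cong\Hom(Q,\tau\bL)^*$, naturally in $Q$. Consider the composites
\[ x\colon T_{p,q}\to\bT\to\bL,\qquad \delta\colon\bL\to\bT\to D_+\to T_{p,q}[1], \]
and put $\varphi_0(f)=\langle\delta,fx\rangle$. Both $x$ and $\delta$ are compatible with enlarging $[p,q]$, so $\varphi_0$ does not depend on this interval. Taking $p=q$ shows that $\varphi_0$ is supported at every $K_i$.

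Suppose $\varphi_0=0$, and take $p=q=0$. By Lemma~\ref{lem.ML}, $x$ factors as $K\xrightarrow{h}Q\to\bL$ with $Q\in\D$ and $h[1]\circ\delta=0$. Let $\eta\colon\bL\to D$ be the cone of $Q\to\bL$. Complete $h$ and the projection $\bT\to\bL$ to a morphism of triangles, with third component $D_-\oplus D_+\to D$. This writes $\eta=\eta_-+\eta_+$, where $\eta_\pm$ factors through $D_\pm$.

The composite of $\eta_+$ with $D\to Q[1]$ is $h[1]\circ\delta=0$. Hence $\eta_+=\eta v$ and $\eta_-=\eta(1-v)$ for some $v\in\End\bL$. Now $H^i(\eta)$ is injective for $|i|\gg0$. So $H^i(v)=0$ for $i\ll0$, and $H^i(1-v)=0$ for $i\gg0$. Thus neither $v$ nor $1-v$ is invertible, contradicting the fact that $\End\bL$ is local.
\end{proof}

\subsection{Germs}\label{subsec.germs}

In this subsection we assume in addition that $\tau\bL\not\cong\bL$.

Choose $\psi\colon\bL\to\tau\bL$ with $\varphi(\psi)=1$, and extend it by zero to $\psi\colon\bT\to\tau\bT$. We extend $\chi$, $\chi'$ and $\varphi$ to morphisms between $\bT$ and $\tau\bT$ by taking the components between $\bL$ and $\tau\bL$. Every composite $\bL\to\tau\bL\to\bL$ is radical. So for $v\colon\bT\to\bT$, $v'\colon\tau\bT\to\tau\bT$ and $v''\colon\tau\bT\to\bT$ we have
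\begin{equation}\label{eq.flux}
\varphi(\psi v)=\chi(v),\qquad\varphi(v'\psi)=\chi'(v'),\qquad\varphi(\psi v''\psi)=0.
\end{equation}

\begin{definition}
Let $I$ be a finite interval. A \emph{germ on $I$} from $Z$ to $Z'$ is a natural transformation $\Hom(-,Z)|_{\D_I}\to\Hom(-,Z')|_{\D_I}$. A morphism is \emph{invertible on $I$} if the germ it induces is invertible.
\end{definition}

By Lemma~\ref{lem.cut}, a morphism is invertible on $I$ if the support of its cone is at distance more than $b+1$ from $I$.

Put $P=G\oplus\tau G\oplus K$. The forms $\chi$, $\chi'$ and $\varphi$ are supported at $P[-p]$ for every $p\in m\Z$. Apply Lemma~\ref{lem.ML} to the evaluation maps from sums of copies of $P\oplus P[-m]$ to $\bT$ and to $\tau\bT$. By periodicity, this gives a number $w$ with the following property for all $p\in m\Z$:
\begin{quote}
Every germ on $[p-w,p+w]$ between two of the objects $\bT,\tau\bT$ acts on $\Hom(P[-p]\oplus P[-p-m],-)$ in the same way as some morphism.
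\end{quote}
We call an interval \emph{wide} if it contains such an interval $[p-w,p+w]$. For a germ on a wide interval, we define $\chi$, $\chi'$ or $\varphi$ as the value on such a morphism. Comparing consecutive values of $p$ shows that this is independent of all choices. In particular \emph{the value can be computed on any wide subinterval}. The identities \eqref{eq.flux} remain true for germs on wide intervals.

Let $\bC\to\bT$ be the cocone of $\psi$, and identify $\tau\bT$ with $\Cone(\bC\to\bT)$.

\begin{lemma}\label{lem.strand}
There is a constant $c'$ such that for every finite interval $I$ there is a morphism $X_I\to\bC$, with $X_I\in\D$ supported in $I^{+c'}$, which has the following property. For $S_I=\Cone(X_I\to\bT)$, the map $s'$ in the induced factorization $\bT\xrightarrow{s}S_I\xrightarrow{s'}\tau\bT$ of $\psi$ is invertible on $I$.
\end{lemma}

\begin{proof}
Choose $T_{p,q}$ supported in a bounded neighbourhood of $I$, with $\bT/T_{p,q}$ supported at distance more than $b+4$ from $I$. Choose $\tau T_{p',q'}\to\tau\bT$ in the same way, with cone supported at this distance from both $I$ and $\supp T_{p,q}$. By periodicity and \eqref{eq.move}, the size of the neighbourhood does not depend on $I$.

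Then $\psi$ lifts to a morphism $T_{p,q}\to\tau T_{p',q'}$. Let $X_I$ be its cocone. The $3\times3$ lemma gives a morphism $X_I\to\bC$ whose cone is supported at distance more than $b+2$ from $I$. The cone of $s'$ is the shift of this cone by $[1]$.
\end{proof}

The next result ties two copies of $\bT$ together.

\begin{proposition}\label{prop.tie}
There are a finite interval $I_0$ and a morphism $y\colon X\to\bT^2$ with $X\in\D_{I_0}$ which have the following property.

Let $I_-$ and $I_+$ be wide intervals to the left and to the right of $I_0$, at distance more than $b+2$ from it, and let $I$ be their convex hull. Let $v$ be a germ endomorphism of $\Cone y$ on $I$. On $I_\pm$ the map $\bT^2\to\Cone y$ is invertible, so there $v$ is a $2\times2$ matrix of germs. Applying $\chi$ to its entries gives a scalar matrix, which is the same on $I_-$ and on $I_+$.
\end{proposition}

\begin{proof}
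Choose wide intervals $I_1,I_2,I_3$ at mutual distance more than $c'+b+2$. Let $I_0$ contain all $I_j^{+c'}$. Choose pairwise independent vectors $e_1,e_2,e_3\in k^2$. Put $X=\bigoplus_jX_{I_j}$, and let $y$ map $X_{I_j}$ to $\bT\otimes e_j\subseteq\bT\otimes k^2$ through $\bC\otimes e_j$. We obtain a factorization
\[ \bT^2\xrightarrow{\ f\ }\Cone y\xrightarrow{\ f'\ }(\tau\bT)^2 \]
of $\psi\oplus\psi$. Let $\Phi$ be the $2\times2$ matrix obtained by applying $\varphi$ to the entries of the germ $f'vf$ on $I$.

On $I_\pm$ we have $f'vf=(\psi\oplus\psi)f^{-1}vf$. So by \eqref{eq.flux}, $\Phi$ equals both matrices in the statement.

Next we compute $\Phi$ on $I_j$, in a basis of $k^2$ which starts with $e_j$. The inclusion of $\Cone(X_{I_j}\to\bT^2)=S_{I_j}\oplus\bT$ into $\Cone y$ is invertible on $I_j$. It identifies $f$ with $s\oplus1$ and $f'$ with $s'\oplus\psi$. On $I_j$ we also have $s=s'^{-1}\psi$. Hence the entry of $f'vf$ from the first to the second basis vector has the form $\psi v''\psi$, and $\varphi$ vanishes on it.

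Thus $e_1$, $e_2$ and $e_3$ are all eigenvectors of $\Phi$, and $\Phi$ is scalar.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.cluster}}

\begin{proof}
Suppose first that $\D$ is hereditary and $d\neq0,1$. As $\Hom(Z,\Se Z)\neq0$ for $Z\neq0$, the functor $F$ sends an indecomposable object of $\mathscr{H}[n]$ to $\mathscr{H}[n-d]$ or to $\mathscr{H}[n+1-d]$. The numbers $-d$ and $1-d$ are non-zero and have the same sign. So $\D/F$ is Hom-finite, and $\pi$ is dense by Theorem~\ref{thm.finite}.

Now let $\D$ be non-hereditary, and let $d$ be arbitrary. We verify the hypotheses of Lemma~\ref{lem.criterion}.

\smallskip
\emph{Case 1: $\tau\bL\cong\bL$.} Then $F^m\bL\cong\bL$. Take $Z=U=U^+=\bL$, and let $x\colon G\otimes H^0(\bL)\to\bL$ be the evaluation map. Choose $\xi$ with $\xi(ux)=\chi(u)$ for all $u\in\End\bL$. Since $\chi$ is invariant under algebra automorphisms of $\End\bL$, we also have $\xi'(ux')=\chi(u)$. So Lemma~\ref{lem.criterion} applies.

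\smallskip
\emph{Case 2: $\tau\bL\not\cong\bL$.} We first construct a periodic zigzag.

By \eqref{eq.move} there is $c''$ such that $\tau^{\pm1}$ move supports by at most $c''$. Fix $y=(y',y'')\colon X\to\bT^2$ and intervals $I_\pm\subseteq I$ as in Proposition~\ref{prop.tie}, with $I_\pm$ at distance more than $2c''+b+2$ from $I_0$.

For $n\in m\Z$ put $g=\tau[-n]$, and identify $\tau\bT$ with $g\bT$ by the periodicity of $\bT$. Lemma~\ref{lem.strand} for the interval $(I+n)^{+c''}$ gives a factorization
\[ \bT\xrightarrow{\ s\ }S^{(n)}\xrightarrow{\ s'\ }g\bT \]
of $\psi$ such that $g^{-1}s'$ is invertible on $I$. If $|n|$ is large, then $s$ is also invertible on $I$, and $g^{\pm1}X$ are supported at distance more than $b+2$ from $I$.

Choose an $m$-periodic sequence $n_i\in m\Z$, with all $|n_i|$ this large, whose sum over a period is $(d-1)m$. This is possible because $m\geq2$ and both signs are allowed. Put
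\[ g_i=\tau[-n_i],\qquad\gamma_0=1,\qquad\gamma_{i+1}=\gamma_ig_i,\qquad X_i=\gamma_iX,\qquad S_i=\gamma_iS^{(n_i)}. \]
Then $\gamma_m\cong F^m$. Define $X_i\to S_{i-1}\oplus S_i$ by applying $\gamma_i$ to the following two morphisms: the lift of $y'$ along $g_{i-1}^{-1}s'$, and $sy''$. We make all choices over one period and extend them by $F^m$. Then
\[ Z=\Cone\Big(\bigoplus X_i\to\bigoplus S_i\Big) \]
is invariant under $F^m$. It has the submodules $S_i$ and $U_i=\Cone(X_i\to S_{i-1}\oplus S_i)$, and the quotients
\begin{align*}
S_i^+&=\Cone(X_i\oplus X_{i+1}\to S_i),\\
U_i^+&=\Cone(X_{i-1}\oplus X_i\oplus X_{i+1}\to S_{i-1}\oplus S_i).
\end{align*}

Next we define linear forms $\lambda_i$ on $\Hom(S_i,S_i^+)$. Let $\epsilon$ be the sign of $n_i$, and let $I'$ be the convex hull of $I_\epsilon$ and $(I_{-\epsilon}+n_i)^{+c''}$. This interval lies between the supports of $X$ and $g_iX$, at distance more than $b+2$ from both. So, after applying $\gamma_i^{-1}$, the map $S_i\to S_i^+$ is invertible on $I'$. Every $z\colon S_i\to S_i^+$ therefore gives a germ endomorphism $v$ of $S^{(n_i)}$ on $I'$. We put $\lambda_i(z)=\varphi(s'vs)$.

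Computing this value at the two ends of $I'$, by \eqref{eq.flux}, we find
\begin{equation}\label{eq.ends}
\begin{aligned}
\lambda_i(z)&=\chi(s^{-1}vs)&&\text{on }I_\epsilon,\\
\lambda_i(z)&=\chi'(s'vs'^{-1})=\chi\big(g_i^{-1}(s'vs'^{-1})\big),&&\text{the last term on }I_{-\epsilon}.
\end{aligned}
\end{equation}
For the last equality, note that both sides are the eigenvalue of the $\tau\bL$-component on $\Hom(g_iG[-p],\tau\bL)$, where $p\in m\Z$ and $[p-w,p+w]\subseteq I_{-\epsilon}$. The canonical map $S_i\to S_i^+$ has $\lambda_i=1$.

Now let $u\colon U_i\to U_i^+$ be any morphism. It has components $u_j\colon S_j\to S_j^+$ for $j=i-1,i$. Apply $\gamma_i^{-1}$. Then $U_i\to U_i^+$ is invertible on $I$. Moreover $\Cone(X\to g_{i-1}^{-1}S^{(n_{i-1})}\oplus\bT)$ maps to both $\gamma_i^{-1}U_i$ and $\Cone y$, by morphisms which are invertible on $I$. So $u$ gives a germ endomorphism of $\Cone y$ on $I$.

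By \eqref{eq.ends}, $\lambda_{i-1}(u_{i-1})$ is the value of $\chi$ on the first diagonal entry of this germ, on one of $I_\pm$. Likewise $\lambda_i(u_i)$ is the value of $\chi$ on the second diagonal entry, on one of $I_\pm$. Proposition~\ref{prop.tie} gives
\begin{equation}\label{eq.const}
\lambda_{i-1}(u_{i-1})=\lambda_i(u_i).
\end{equation}

Finally consider the following submodule and quotient of $Z$:
\[ U=\Cone\Big(\bigoplus_{i=1}^{m}X_i\to\bigoplus_{i=0}^{m}S_i\Big),\qquad U^+=\Cone\Big(\bigoplus_{i=0}^{m+1}X_i\to\bigoplus_{i=0}^{m}S_i\Big). \]
The object $U^+$ is locally finite. A morphism $u\colon U\to U^+$ induces morphisms $U_i\to U_i^+$ for $1\leq i\leq m$. So $\lambda_0(u_0)=\lambda_m(u_m)$ by \eqref{eq.const}.

The form $\lambda_0$ is supported at an object of $\D$. Hence $\lambda_0(z)=\xi_0(zx_0)$ for some $x_0\colon P_0\to S_0$ with $P_0\in\D$, and some linear form $\xi_0$ on $\Hom(P_0,S_0^+)$. The form $\lambda_m$ is its translate under $F^m$. So Lemma~\ref{lem.criterion} applies, with $x$ and $\xi$ induced by $x_0$ and $\xi_0$ through $S_0\to Z\to S_0^+$.
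\end{proof}

\begin{example}
Let $\Lambda$ be a finite-dimensional algebra of finite global dimension, and let $d\geq2$. Then $D^b(\operatorname{mod}\Lambda)\to\mathscr{C}_d(\Lambda)$ is dense if and only if $\Lambda$ is piecewise hereditary. For $d=2$ and global dimension at most $2$, this is Conjecture~\ref{conj} without the assumption of $\tau_2$-finiteness.
\end{example}

\begin{example}
Let $X$ be a smooth connected projective variety of dimension at least $2$. Then $\D=D^b(\operatorname{coh}X)$ is not hereditary, since the skyscraper sheaves are indecomposable and have self-extensions of degree $2$. Hence $\D$ is not dense in any of its cluster categories. Moreover no Hom-finite orbit category of $\D$, for instance $\D/[2]$, has weak kernels.
\end{example}

\end{document}
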